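\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PL}{\mathbb{P}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Si}{\operatorname{Si}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gibbs Phenomenon of Orthogonal Polynomial Expansions]{Gibbs Phenomenon of Orthogonal Polynomial Expansions with Respect to Arbitrary Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

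\begin{abstract}
Expansions in the classical orthogonal polynomials magnify a jump by the same factor $\gamma=1.17898\ldots$ as Fourier series do. It has been asked which systems of orthogonal polynomials have a Gibbs phenomenon, and whether $\gamma$ is universal. We study these questions for an arbitrary measure $\mu$ on the real line with finite moments. If $\mu$ is determinate, we prove that the factor is at least $\gamma$ at $\mu$-almost every point that is not an atom, also when $\mu$ is singular. If $\mu$ is indeterminate, there is no Gibbs phenomenon at any point. The bound $\gamma$ is sharp. For determinate $\mu$ the rescaled partial sums converge to the classical sine integral wherever $\mu$ has a finite positive derivative. The factor is exactly $\gamma$ at such a point if the support is compact and the density is bounded below nearby. We also determine the Gibbs constant of the Krawtchouk polynomials.
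\end{abstract}

\maketitle

\section{Introduction}

Near a jump from $-1$ to $1$, the Fourier partial sums of a piecewise smooth function converge, after a change of scale, to
\[
\frac2\pi\Si(\pi u),\qquad\text{where}\quad \Si(x):=\int_0^x\frac{\sin t}{t}\,dt .
\]
The range of this function is $[-\gamma,\gamma]$, where
\[
\gamma:=\frac2\pi\Si(\pi)=1.17898\ldots
\]
is the Wilbraham--Gibbs constant. The partial sums therefore magnify the jump by the factor $\gamma$. See \cite{GS} for the history of this phenomenon.

The same constant appears for the Jacobi, Laguerre and Hermite polynomials \cite{CA,DH,Kaber}. For these weights, and for certain classes of sufficiently regular weights, one can also compare the expansion with a trigonometric one by the equiconvergence theorems in \cite{Freud,Szego}. These arguments rest on explicit formulas, asymptotics or bounds for the individual polynomials, which are not available for a general measure. Cullinan and Antu \cite{CA} proposed that $\gamma$ is a universal Gibbs constant, and asked for necessary and sufficient conditions under which an arbitrary family of orthogonal polynomials has a Gibbs phenomenon. Cullinan and Young \cite{CY} returned to the question of universality. They found numerically a different constant for the Krawtchouk polynomials, and left its existence and value open. In this paper we treat these questions for arbitrary measures.

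Let us fix the setting. Throughout, $\mu$ is a positive Borel measure on $\R$ with infinite support and finite moments, and $p_0,p_1,\ldots$ are its orthonormal polynomials. Let $\PL_n$ denote the complex polynomials of degree at most $n$. The orthogonal projection of $L^2(\mu)$ onto $\PL_n$ is
\[
S_nf(z)=\int K_n(z,y)f(y)\,d\mu(y),\qquad K_n(z,w):=\sum_{j=0}^np_j(z)p_j(w).
\]
We shall often use that
\begin{equation}\label{extremal}
K_n(z,\bar z)=\max\{|P(z)|^2: P\in\PL_n,\ \|P\|_{L^2(\mu)}\le1\}.
\end{equation}
The rescaled measure $A\mapsto\mu(c+rA)/m$ has the kernel $mK_n(c+rz,c+rw)$, and its projection maps $f(c+r\,\cdot)$ to $(S_nf)(c+r\,\cdot)$.

The measure $\mu$ is \emph{determinate} if no other measure has the same moments. This holds, for example, if its support is compact. We recall two classical facts \cite[Chapter~2]{Akh}. If $\mu$ is determinate, then $K_n(z,\bar z)\to\infty$ for $z\notin\R$, and $1/K_n(x,x)\to\mu(\{x\})$ for $x\in\R$. If $\mu$ is indeterminate, then $\sum_j|p_j(z)|^2$ converges locally uniformly on $\C$.

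For a real function $f\in L^2(\mu)$ and $\xi\in\R$, define the \emph{Gibbs ratio}
\[
\Gamma(f,\xi):=\frac12\Big(\limsup_{n\to\infty,\ x\to\xi}S_nf(x)-\liminf_{n\to\infty,\ x\to\xi}S_nf(x)\Big).
\]
Here $x$ is real, and we put $\Gamma(f,\xi):=\infty$ if either limit is infinite. If $f$ has a jump of height $2$ at $\xi$, its expansion has the \emph{Gibbs phenomenon} at $\xi$ when $\Gamma(f,\xi)>1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f_0\in L^2(\mu)$ be real, for instance $f_0=0$, and put $f_\xi:=f_0+\sgn(\cdot-\xi)$.
\begin{enumerate}
\item[(i)] If $\mu$ is determinate, then $\Gamma(f_\xi,\xi)\ge\gamma$ for $\mu$-almost every $\xi$ that is not an atom of $\mu$.
\item[(ii)] If $\mu$ is indeterminate, then $\Gamma(f_\xi,\xi)=0$ for every $\xi\in\R$.
\end{enumerate}
\end{theorem}

Thus, for every measure that is not purely atomic, determinacy is necessary and sufficient for the Gibbs phenomenon to occur. When it occurs, it does so at almost every point of the continuous part, and it is at least as strong there as for Fourier series. As far as we know, no lower bound was previously available for general weights or for singular continuous measures. The exceptional set in (i) cannot be omitted, since $\sgn(\cdot-\xi)$ is constant $\mu$-a.e.\ when $\xi$ is a non-atomic endpoint of the convex hull of the support. We make no assertion about a jump placed at an atom of a determinate measure.

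The paper is organized as follows. In Section~\ref{sec:band} we prove an averaging identity for operators that reproduce band-limited functions. It is the source of the constant $\gamma$. In Section~\ref{sec:ac} we show that the classical profile appears, for determinate $\mu$, at every point where $\mu$ has a finite positive derivative. We also show that equality holds in Theorem~\ref{thm:main}(i) for a large class of measures. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, independently of Section~\ref{sec:ac}. In Section~\ref{sec:singular} we show that for a singular measure the overshoot may lie entirely off the support, and we settle the Krawtchouk problem of \cite{CY}.

\section{Gibbs Phenomenon of Band-limited Projections}\label{sec:band}

Let $\Sch$ be the Schwartz space and $\wh\phi(\omega):=\int\phi(y)e^{-i\omega y}dy$. For $\sigma>0$, let $B_\sigma$ be the space of bounded functions on $\R$ whose Fourier transforms are supported in $[-\sigma,\sigma]$. By the Paley--Wiener--Schwartz theorem, these are the entire functions of exponential type at most $\sigma$ that are bounded on $\R$.

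The identity of Marcinkiewicz and Berman says that any projection onto trigonometric polynomials, averaged over translations, is the Fourier projection. It underlies Lozinski's theorem on minimal projections; see \cite[Chapter~6]{Cheney}. We need the following version on the line, in which nothing is assumed at the frequencies $\pm\sigma$.

\begin{prop}\label{prop:avg}
Let $T:\Sch\to B_\sigma$ be a linear operator such that
\begin{equation}\label{Tcond}
\|T\phi\|_\infty\le C\|\phi'\|_1\ \text{ for all }\phi\in\Sch,\qquad
T\phi=\phi\ \text{ if }\supp\wh\phi\subset(-\sigma,\sigma).
\end{equation}
If $\phi\in\Sch$ and $\wh\phi(\sigma)=\wh\phi(-\sigma)=0$, then
\begin{equation}\label{avg}
\lim_{L\to\infty}\frac1L\int_L^{2L}T[\phi(\cdot-t)](t)\,dt=\frac1{2\pi}\int_{-\sigma}^{\sigma}\wh\phi(\omega)\,d\omega .
\end{equation}
\end{prop}

\begin{proof}
Fix a smooth function $b$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. For $0<\eps<\sigma/2$, write $\phi=\phi_1+\phi_2+\phi_3$ in $\Sch$, where
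\[
\wh{\phi_2}(\omega)=b\Big(\frac{|\omega|-\sigma}{\eps}\Big)\wh\phi(\omega),
\]
$\wh{\phi_1}$ is supported in $|\omega|\le\sigma-\eps$, and $\wh{\phi_3}$ is supported in $|\omega|\ge\sigma+\eps$. We consider the three contributions to the left side of \eqref{avg}.

By \eqref{Tcond}, the first is $\phi_1(0)$, which differs from the right side of \eqref{avg} by $O(\eps)$.

Since $\wh\phi(\pm\sigma)=0$, the functions $v\mapsto(\sigma+\eps v)\,\wh\phi(\pm(\sigma+\eps v))\,b(v)$ have $C^2$ norm $O(\eps)$ and fixed support. The $L^1$ norm of an inverse Fourier transform is unchanged by an affine change of the frequency variable. Hence $\|\phi_2'\|_1=O(\eps)$, and the second contribution is $O(\eps)$ uniformly in $L$.

For the third, let $D(x,t):=T[\phi_3(\cdot-t)](x)$. This is a bounded continuous function. Choose $\psi\in\Sch$ with $\wh\psi=1$ near $[-\sigma,\sigma]$ and $\wh\psi(\omega)=0$ for $|\omega|\ge\sigma+\eps$. We have $D(\cdot,t)\in B_\sigma$ and $\psi*\phi_3=0$, and $T$ is continuous for the norm $\|\phi'\|_1$. Therefore
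\[
D(t,t)=\int\psi(s)D(t-s,t)\,ds,\qquad 0=\int\psi(s)D(t,t+s)\,ds .
\]
The means of $D(t-s,t)$ and $D(t,t+s)$ over $t\in[L,2L]$ differ by at most $2|s|\|D\|_\infty/L$. So the third contribution tends to $0$ as $L\to\infty$. Letting $\eps\to0$ proves \eqref{avg}.
\end{proof}

\begin{cor}\label{cor:avg}
Let $T$ be as in Proposition~\ref{prop:avg}. If $\|T\phi\|_\infty\le\frac M2\|\phi'\|_1$ for all real $\phi\in C_c^\infty((0,\infty))$, then $M\ge\gamma$.
\end{cor}

\begin{proof}
Let $\phi=\mathbf 1_{[-\pi/\sigma,\pi/\sigma]}*\beta$, where $\beta$ is a smooth probability density with compact support. Then $\wh\phi(\pm\sigma)=0$ and $\|\phi'\|_1\le2$. For large $t$, the function $\phi(\cdot-t)$ is supported in $(0,\infty)$. So \eqref{avg} gives
\[
M\ge\bigg|\frac1{2\pi}\int_{-\sigma}^\sigma\frac{2\sin(\pi\omega/\sigma)}{\omega}\,\wh\beta(\omega)\,d\omega\bigg| .
\]
The right side tends to $\gamma$ as the support of $\beta$ shrinks to the origin.
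\end{proof}

\section{Gibbs Phenomenon at Points of Positive Density}\label{sec:ac}

We say that $\mu$ has \emph{derivative} $w$ at $\xi$ if
\begin{equation}\label{deriv}
\lim_{r\downarrow0}\frac{\mu((\xi-r,\xi))}{r}=\lim_{r\downarrow0}\frac{\mu([\xi,\xi+r))}{r}=w .
\end{equation}
This holds with $0<w<\infty$ at almost every point with respect to the absolutely continuous part of $\mu$. We shall use the following theorem of Eichinger, Luki\'c and Simanek \cite[Theorem~1.2]{ELS}, in the form given in \cite[Theorem~1.1]{ELW}. If $\mu$ is determinate, \eqref{deriv} holds with $0<w<\infty$, and $r_n:=1/(wK_n(\xi,\xi))$, then
\begin{equation}\label{sine}
\wt K_n(z,v):=\frac{K_n(\xi+r_nz,\xi+r_nv)}{K_n(\xi,\xi)}\longrightarrow\frac{\sin\pi(z-v)}{\pi(z-v)}
\end{equation}
locally uniformly on $\C^2$.

The limit \eqref{sine} controls only a shrinking neighborhood of $\xi$, whereas $S_nf$ is an integral over the whole support. We control the rest by the elementary fact that
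\begin{equation}\label{divide}
\frac1{y-z}-\frac{P(y)}{P(z)(y-z)}\in\PL_{d-1}\qquad\text{if }P\in\PL_d\text{ and }P(z)\ne0,
\end{equation}
where the left side is regarded as a function of $y$. Put
\[
h_s(y):=\frac2\pi\arctan\frac ys\quad(s>0),\qquad h_0:=\sgn .
\]
Formulas like the next one are familiar from band-limited interpolation \cite{Vaaler} and from Lanczos approximation of the sign function \cite{Eshof}.

\begin{lemma}\label{lem:interp}
Let $\ell$ be a polynomial of degree $d\ge1$ with only real zeros and $\ell(0)=1$, and let $s\ge0$. There is $P\in\PL_{d-1}$ such that
\[
h_s(y)-P(y)=\frac2\pi\,\ell(y)\int_s^\infty\Re\frac{1}{\ell(it)(y-it)}\,dt,\qquad y\in\R\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
We have $h_s(y)=\frac2\pi\int_s^\infty\Re\frac1{y-it}\,dt$. Apply \eqref{divide} to $\ell$ with $z=it$, take real parts and integrate over $t>s$. Both integrals converge for $y\ne0$, and $\PL_{d-1}$ is closed under pointwise limits.
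\end{proof}

\begin{theorem}\label{thm:profile}
Let $\mu$ be determinate and have derivative $w\in(0,\infty)$ at $\xi$. Put $r_n:=1/(wK_n(\xi,\xi))$.
\begin{enumerate}
\item[(i)] We have $r_n\to0$ and, locally uniformly in $u\in\R$,
\[
\lim_{n\to\infty}S_n[\sgn(\cdot-\xi)](\xi+r_nu)=\frac2\pi\Si(\pi u).
\]
\item[(ii)] Suppose also that $\mu$ has compact support and that $d\mu\ge c\,dx$, with $c>0$, on a compact interval $I$. Let $I'$ be a compact neighborhood of $\xi$ contained in the interior of $I$. If $f_0$ is real and Lipschitz and $f_\xi=f_0+\sgn(\cdot-\xi)$, then
\[
\lim_{n\to\infty}\ \sup_{x\in I'}\Big|S_nf_\xi(x)-f_0(x)-\frac2\pi\Si\Big(\pi\frac{x-\xi}{r_n}\Big)\Big|=0 .
\]
In particular, $\Gamma(f_\xi,\xi)=\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\xi$ is not an atom, $r_n\to0$. Let $\mu_n(A):=\mu(\xi+r_nA)/(wr_n)$, and let $T_n$ be the orthogonal projection of $L^2(\mu_n)$ onto $\PL_n$. Its kernel is $\wt K_n$, and we must find the limit of $T_n\sgn$. By \eqref{deriv}, $\mu_n$ converges vaguely to Lebesgue measure, and $\mu_n([-R,R])\le CR$ for all $n$ and $R>0$.

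The polynomial $\ell_n:=\wt K_n(\cdot,0)$ has norm $1$ in $L^2(\mu_n)$, and $\ell_n(0)=1$. Its zeros are real, by the Christoffel--Darboux formula \cite[\S3.3]{Szego}. By \eqref{sine}, one of them lies in $(0,2)$ for large $n$, and then $|\ell_n(it)|\ge t/2$ for $t>0$. For $s>0$, Lemma~\ref{lem:interp} gives $P\in\PL_n$ with $|h_s-P|\le\frac4{\pi s}|\ell_n|$ on $\R$. Since $T_nP=P$, it follows from \eqref{extremal} that
\begin{equation}\label{hs}
|T_nh_s(u)-h_s(u)|\le\frac3s\,\wt K_n(u,u)^{1/2},\qquad u\in\R .
\end{equation}

The function $g_s:=\sgn-h_s$ satisfies $|g_s(y)|\le\min\{1,s/|y|\}$. Hence $\int_{|y|>R}g_s^2\,d\mu_n\to0$ as $R\to\infty$, uniformly in $n$. By \eqref{sine} and the Cauchy--Schwarz inequality, $T_ng_s\to\Pi g_s$ locally uniformly, where $\Pi$ is the Fourier projection onto the frequencies $[-\pi,\pi]$. From $h_s(y)=\frac2\pi\int_0^\infty e^{-s\omega}\sin(\omega y)\,d\omega/\omega$ we obtain
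\[
\Pi g_s(u)+h_s(u)=\frac2\pi\Si(\pi u)+\frac2\pi\int_\pi^\infty e^{-s\omega}\,\frac{\sin\omega u}{\omega}\,d\omega .
\]
Now write $T_n\sgn=T_ng_s+T_nh_s$, use \eqref{hs}, and let first $n\to\infty$ and then $s\to\infty$. This proves (i).

(ii) Let $\Delta$ be a compact interval containing $\supp\mu$, and let $m\in\{n,n+1\}$ be odd. For $x\in\Delta$ put
\[
U_x(t):=\frac{\sin(m\arcsin v)}{mv},\qquad v:=\frac{t-x}{|\Delta|}.
\]
Then $U_x\in\PL_n$, $U_x(x)=1$, and $|U_x(t)|\le C/(1+n|t-x|)$ on $\Delta$. Testing \eqref{extremal} with $U_\xi$ and using \eqref{deriv} gives $K_n(\xi,\xi)\ge n/C$.

The orthonormal Legendre polynomials of $I$ are uniformly bounded on $I'$ \cite[Theorem~7.3.3]{Szego}. Expanding $PU_x$ in these polynomials, we get
\begin{equation}\label{local}
|P(x)|^2\le Cn\int_I|PU_x|^2dt\le C'n\int\frac{|P(t)|^2\,d\mu(t)}{(1+n|t-x|)^2},\qquad P\in\PL_n,\ x\in I'.
\end{equation}
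In particular $K_n(x,x)\le C'n$ on $I'$, and $r_n$ is comparable to $1/n$.

By Jackson's theorem, $f_0$ is within $O(1/n)$ of $\PL_n$ uniformly on $\Delta$. So \eqref{extremal} gives $S_nf_0-f_0=O(n^{-1/2})$ on $I'$, and we may assume $f_0=0$. In view of (i), it remains to show that $T_n\sgn(u_n)-\sgn u_n\to0$ whenever $\xi+r_nu_n\in I'$ and $|u_n|\to\infty$.

Put $Q_n:=T_ng_s$. Then
\[
\int Q_n^2\,d\mu_n=\int Q_ng_s\,d\mu_n\longrightarrow\int(\Pi g_s)g_s\,dy=\int(\Pi g_s)^2dy .
\]
Since also $Q_n\to\Pi g_s$ locally uniformly, we have $\lim_{R\to\infty}\limsup_n\int_{|y|>R}Q_n^2\,d\mu_n=0$. After rescaling, \eqref{local} gives
\[
Q_n(u_n)^2\le C\int\frac{Q_n(y)^2\,d\mu_n(y)}{(1+|y-u_n|)^2}\longrightarrow0 .
\]
The numbers $\wt K_n(u_n,u_n)$ are bounded, and $h_s(u_n)-\sgn u_n\to0$. Hence \eqref{hs} yields $\limsup_n|T_n\sgn(u_n)-\sgn u_n|\le C/s$, with $C$ independent of $s$. Let $s\to\infty$.
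\end{proof}

Part (ii) shows that the constant in Theorem~\ref{thm:main} cannot be improved. It applies at Lebesgue-almost every point of any interval on which the density of a compactly supported measure is bounded below. The measure may have an arbitrary singular part.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a general measure, neither $\mu$ nor $K_n$ need have a scaling limit at a typical point. We shall assume that the Gibbs ratio is below $\gamma$ on a set of positive measure, and show that this assumption itself produces a band-limited limit operator, contradicting Corollary~\ref{cor:avg}. The use of normal families of rescaled kernels goes back to Lubinsky \cite{Lub}. The rescaled measures play the role of the tangent measures of Preiss \cite{Preiss}; see \cite{ELW} for their relation to scaling limits of $K_n$. Here, however, the mass near the origin must be allowed to tend to infinity.

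We need two auxiliary results. Write $B(x,r):=[x-r,x+r]$ and
\[
\kappa(y):=\min\{|y|,|y|^{-3/2}\}.
\]

\begin{lemma}\label{lem:zoom}
Let $E$ be a Borel set that contains no atom of $\mu$ and has $\mu(E)>0$. There are a convergent real sequence $c_k$ and positive sequences $r_k\to0$ and $m_k\to0$ such that
\[
\mu_k(A):=\mu(c_k+r_kA)/m_k,\qquad E_k:=(E-c_k)/r_k
\]
satisfy
\begin{align}
&\sup_k\int\kappa\,d\mu_k<\infty,\qquad\lim_{k\to\infty}\int_{\R\setminus E_k}\kappa\,d\mu_k=0,\label{zoom1}\\
&\mu_k(\{|y|\le\tfrac14\})\ge\tfrac18,\qquad\mu_k(\{1\le|y|\le2\})\ge1.\label{zoom2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu'$ be the restriction of $\mu$ to $\R\setminus E$. By the differentiation theorems for Radon measures \cite[Chapter~2]{Mattila}, there is $\xi_0\in E$ such that
\[
\lim_{r\downarrow0}\frac{\mu'(B(\xi_0,r))}{\mu(B(\xi_0,r))}=0,\qquad\liminf_{r\downarrow0}\frac{\mu(B(\xi_0,r))}{r}>0 .
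\]
Thus $h(r):=r^{-5/4}\mu(B(\xi_0,r))\to\infty$ as $r\downarrow0$. Choose $R_k\ge1/k$ with $h(R_k)\ge\frac12\sup_{r\ge1/k}h(r)$. Then $R_k\to0$. With $b_k:=\mu(B(\xi_0,R_k))$ we have $b_k\to0$ and
\[
\mu(B(\xi_0,tR_k))\le2\max\{1,t\}^{5/4}\,b_k,\qquad t>0 .
\]
Put $W_k(x):=(1+|x-\xi_0|/R_k)^{-3/2}$. For any measure $\lambda$,
\[
\int W_k\,d\lambda=\frac32\int_0^\infty\frac{\lambda(B(\xi_0,tR_k))}{(1+t)^{5/2}}\,dt .
\]
Hence $\int W_k\,d\mu\le Cb_k$, and $\int W_k\,d\mu'=o(b_k)$ by dominated convergence. So there are numbers $\Lambda_k\to\infty$ with
\begin{equation}\label{Wk}
\int W_k\,d(\mu+\Lambda_k\mu')\le Cb_k .
\end{equation}

Fix a large $k$. Let $\theta$ be the restriction of $\mu$ to $E\cap B(\xi_0,R_k)$. It has no atoms, and its mass $|\theta|$ is at least $b_k/2$. The function $Q(r):=\max_x\theta(B(x,r))$ is continuous, with $Q(0)=0$ and $Q(R_k)=|\theta|$. Choose $\rho\in(0,R_k/4)$ with $Q(4\rho)=|\theta|/2$. Then $Q(\rho)\ge|\theta|/8$, so there is a point $c_k$ such that
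\[
\theta(B(c_k,\rho))\ge|\theta|/8,\qquad\theta(B(c_k,4\rho))\le|\theta|/2,\qquad|c_k-\xi_0|\le2R_k .
\]

Consider the radii $s_j:=2^{j+2}\rho$, $j\ge0$, that are less than $3R_k$, and the sets $A_j:=\{x:s_j<|x-c_k|\le2s_j\}$. These sets cover $B(\xi_0,R_k)\setminus B(c_k,4\rho)$, so $\sum_j\theta(A_j)\ge b_k/4$. On the other hand, summing geometric series gives
\[
\sum_j\kappa\Big(\frac{x-c_k}{s_j}\Big)\le CW_k(x),\qquad x\in\R .
\]
Indeed, the sum is always bounded by an absolute constant, and it is at most $C(R_k/|x-\xi_0|)^{3/2}$ when $|x-\xi_0|>5R_k$. By \eqref{Wk}, there is an index $j$ with $\theta(A_j)>0$ and
\[
\int\kappa\Big(\frac{x-c_k}{s_j}\Big)\,d(\mu+\Lambda_k\mu')(x)\le C\theta(A_j),
\]
where $C$ is independent of $k$. Take $r_k:=s_j$ and $m_k:=\theta(A_j)$. The last inequality gives \eqref{zoom1}. Since $r_k\ge4\rho$ and $m_k\le|\theta|\le b_k$, we also have \eqref{zoom2} and $m_k\to0$.
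\end{proof}

Below, $\|\cdot\|_k$ is the norm of $L^2(\mu_k)$. Note that $y^2/(1+y^2)^2\le\kappa(y)$.

\begin{lemma}\label{lem:normal}
Let $\mu_k$ be measures with finite moments and infinite support such that $\sup_k\int\kappa\,d\mu_k<\infty$. Let $\wt K_k$ be the reproducing kernel of $\PL_{n_k}$ in $L^2(\mu_k)$. If $\wt K_k(i,-i)\le A$ for all $k$, then $\wt K_k(z,\bar z)$ is bounded on compact subsets of $\C$, uniformly in $k$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{extremal}, along a subsequence there are $P_k\in\PL_{n_k}$ and points $w_k$ with $\|P_k\|_k=1$, $|w_k|\le Y$ and $|P_k(w_k)|\to\infty$. We may take $Y\ge2$. Replace each zero of $P_k$ in the upper half-plane by its conjugate. This preserves the norm. With $x_k:=\Re w_k$, the new polynomials satisfy $|P_k(x_k+it)|\to\infty$ uniformly for $t\ge Y$.

Fix an integer $q\ge3$, put $z_j:=x_k+i(Y+j/q)$ for $1\le j\le q$, and let
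\[
g_k(y):=\frac{y}{(y-z_1)(y-z_2)}\prod_{j=3}^q\frac{y-\bar z_j}{y-z_j}=\sum_{j=1}^q\frac{a_j}{y-z_j}.
\]
The coefficients $a_j$ are bounded in terms of $q$ and $Y$. Each factor in the product has modulus $1$ on $\R$, and modulus at least $\beta=\beta(Y)>1$ at $i$. Hence
\[
\|g_k\|_k\le C,\qquad|g_k(i)|\ge\beta^{q-2}/C,
\]
with $C$ independent of $k$ and $q$. Put
\[
e_k(y):=P_k(y)\sum_{j=1}^q\frac{a_j}{P_k(z_j)(y-z_j)} .
\]
Then $\|e_k\|_k\to0$. Also $e_k(i)\to0$, because $|P_k(i)|\le\sqrt A$. By \eqref{divide}, $g_k-e_k\in\PL_{n_k}$, so
\[
|g_k(i)-e_k(i)|\le\sqrt A\,\|g_k-e_k\|_k .
\]
Letting $k\to\infty$ gives $\beta^{q-2}\le C^2\sqrt A$, which is false for large $q$.
\end{proof}

We also recall the following consequences of the Nevanlinna factorization \cite[\S\S8--12]{dB}. A function analytic in a half-plane $\Im z>y_0$ is of \emph{bounded type} if it is a quotient of two bounded analytic functions. This class contains the polynomials and the functions with positive imaginary part. It is closed under sums, products and analytic quotients, so it contains Cauchy integrals of measures. If $F\not\equiv0$ is of bounded type, its \emph{mean type}
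\[
\tau(F):=\limsup_{y\to\infty}y^{-1}\log|F(iy)|
\]
is finite, and $\tau(F_1F_2)=\tau(F_1)+\tau(F_2)$. We put $\tau(0):=-\infty$. If $F$ is moreover continuous up to the line $\Im z=y_0$ and $|F|\le C$ there, then
\begin{equation}\label{PL}
|F(z)|\le Ce^{\tau(F)(\Im z-y_0)},\qquad\Im z>y_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu$ is indeterminate, then $S_nf$ converges locally uniformly to an entire function for each $f\in L^2(\mu)$, by the Cauchy--Schwarz inequality. This proves (ii).

Let $\mu$ be determinate, and suppose that (i) fails. For rational $a<b$ with $b-a<2\gamma$ and a positive integer $N$, consider the Borel set of all non-atoms $\xi$ such that
\[
a\le S_nf_\xi(x)\le b\qquad\text{for all }n\ge N\text{ and }|x-\xi|\le1/N .
\]
These countably many sets cover the non-atoms with $\Gamma(f_\xi,\xi)<\gamma$. So one of them, say $E$, has positive measure. Put $M:=(b-a)/2<\gamma$. For $\xi_1<\xi_2$ in $E$ we have $f_{\xi_1}-f_{\xi_2}=2\cdot\mathbf 1_{(\xi_1,\xi_2]}$ almost everywhere. Therefore
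\begin{equation}\label{hyp}
|S_n\mathbf 1_{(\xi_1,\xi_2]}(x)|\le M\qquad\text{if }n\ge N,\ |x-\xi_1|\le1/N,\ |x-\xi_2|\le1/N .
\end{equation}

\medskip\noindent\emph{Step 1: the limit operator.}
Apply Lemma~\ref{lem:zoom} to $E$, and put $A:=2000$. The quantity
\[
m_kK_n(c_k+ir_k,\,c_k-ir_k)
\]
is nondecreasing in $n$. It tends to $0$ as $k\to\infty$ for fixed $n$. By determinacy, it tends to $\infty$ as $n\to\infty$ for fixed $k$. Hence, for large $k$, there is a largest $n=n_k$ for which it is at most $A$, and $n_k\to\infty$.

Let $T_k$ be the orthogonal projection of $L^2(\mu_k)$ onto $\PL_{n_k}$, and let $\wt K_k$ be its kernel. Then $\wt K_k(i,-i)\le A$. By Lemma~\ref{lem:normal}, Montel's theorem and \eqref{zoom1}, we may pass to a subsequence along which $\wt K_k\to K$ locally uniformly on $\C^2$ and $\mu_k\to\nu$ vaguely on $\R\setminus\{0\}$. We regard $\nu$ as a measure on $\R$ with no mass at $0$. By lower semicontinuity,
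\[
\int\kappa\,d\nu<\infty,\qquad\int|K(z,y)|^2d\nu(y)\le K(z,\bar z).
\]
For $\phi\in L^2(\nu)$, define the entire function
\[
T\phi(z):=\int K(z,y)\phi(y)\,d\nu(y).
\]

Let $\mathcal A$ be the space of $C^1$ functions $\phi$ on $\R$ such that $\phi'\in L^1$ and $|\phi(y)|\le C_\phi|y|/(1+y^2)$. For $\phi\in\mathcal A$, the ratio $|\phi|^2/\kappa$ is bounded and tends to $0$ at $0$ and at $\infty$. By \eqref{zoom1}, the norms $\|\phi\|_k$ are bounded, and the contribution to them from outside a large compact subset of $\R\setminus\{0\}$ is uniformly small. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{conv}
T_k\phi\to T\phi\quad\text{locally uniformly on }\C,\qquad\phi\in\mathcal A .
\end{equation}
The same holds for $\phi=\mathbf 1_J$ if $J$ is an \emph{admissible} interval, by which we mean a compact interval in $\R\setminus\{0\}$ whose endpoints are not atoms of $\nu$.

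\medskip\noindent\emph{Step 2: a bound on the real line.}
Let $J$ be admissible and $x\in\R$. By \eqref{zoom1}, $\mu_k(J\setminus E_k)\to0$. Since $E_k$ contains no atom of $\mu_k$, there are intervals $J_k\subset J$, either empty or with both endpoints in $E_k$, such that $\mu_k(J\setminus J_k)\to0$. As $r_k\to0$ and $n_k\to\infty$, \eqref{hyp} gives $|T_k\mathbf 1_{J_k}(x)|\le M$ for large $k$. Also
\[
|T_k\mathbf 1_{J\setminus J_k}(x)|^2\le\wt K_k(x,x)\,\mu_k(J\setminus J_k)\to0 .
\]
Hence $|T\mathbf 1_J(x)|\le M$.

A real function $\phi\in C_c^1(\R\setminus\{0\})$ equals $\int_0^\infty(\mathbf 1_{\{\phi\ge t\}}-\mathbf 1_{\{\phi\le-t\}})\,dt$. For almost every $t$, the two sets are finite disjoint unions of admissible intervals. By the coarea formula, the integral over $t$ of the number of these intervals is $\frac12\|\phi'\|_1$. Thus
\begin{equation}\label{BV}
\sup_{x\in\R}|T\phi(x)|\le\frac M2\|\phi'\|_1 .
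\end{equation}
This extends to all real $\phi\in\mathcal A$. Indeed, multiply $\phi$ by smooth cutoff functions of total variation $4$ that increase to $1$ on $\R\setminus\{0\}$. The products converge to $\phi$ in $L^2(\nu)$, and their derivatives converge to $\phi'$ in $L^1$.

\medskip\noindent\emph{Step 3: the range of $T$ contains a nonconstant function.}
Let
\[
g(y):=\Re\frac1{y-i}=\frac{y}{1+y^2},
\]
so that $g\in\mathcal A$. By the maximality of $n_k$, there is $P\in\PL_{n_k+1}$ with $\|P\|_k=1$ and $|P(i)|^2>A$. Applying \eqref{divide} with $z=i$ and taking real parts, we obtain
\[
\|g-T_kg\|_k^2\le1/A=1/2000 .
\]
Now $|g|\le4/17$ for $|y|\le\frac14$, while $|g|\ge2/5$ for $1\le|y|\le2$. So any constant differs from $g$ by at least $0.08$ throughout one of these two sets. If $Tg$ were constant, then \eqref{zoom2} and \eqref{conv} would give
\[
\liminf_k\|g-T_kg\|_k^2\ge0.08^2/8=1/1250,
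\]
a contradiction. Hence $Tg$ is not constant.

\medskip\noindent\emph{Step 4: the range of $T$ is band-limited.}
Fix $x\in\R$. The finite real measure $\rho_k:=\delta_x-\wt K_k(x,\cdot)\mu_k$ annihilates $\PL_{n_k}$. Put $C_k(z):=\int(y-z)^{-1}d\rho_k(y)$ for $z\notin\R$. If $\phi\in\mathcal A$, then $(T_k\phi(y)-T_k\phi(z))/(y-z)$ belongs to $\PL_{n_k}$ as a function of $y$. Therefore
\begin{equation}\label{orth}
T_k\phi(z)\,C_k(z)=\int\frac{T_k\phi(y)\,d\rho_k(y)}{y-z}.
\end{equation}
The measure $(T_k\phi)\rho_k$ has total variation at most $2\wt K_k(x,x)^{1/2}\|\phi\|_k$, which is bounded in $k$.

Choose a nonreal $w$ with $Tg(w)\ne0$. By \eqref{orth} with $\phi=g$, the sequence $C_k(w)$ is bounded. Pass to a further subsequence, depending on $x$, along which $wC_k(w)$ converges to some number $\alpha$. We have
\[
zC_k(z)=wC_k(w)+(z-w)\int\frac{y\,d\rho_k(y)}{(y-z)(y-w)},
\]
and the integrand belongs to $\mathcal A$. By \eqref{conv}, $zC_k(z)$ converges for each nonreal $z$ to
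\begin{equation}\label{Ux}
U_x(z):=\alpha+\int\Big(\frac1{y-z}-\frac1{y-w}\Big)d\lambda_x(y),\qquad
d\lambda_x(y):=x\,d\delta_x(y)-yK(x,y)\,d\nu(y).
\end{equation}
Here $\int(1+y^2)^{-1}d|\lambda_x|<\infty$ and $U_x(\bar z)=\overline{U_x(z)}$. In particular, $U_x$ is of bounded type in the upper half-plane.

Taking a weak-$*$ limit point in \eqref{orth}, we see that $T\phi(z)U_x(z)/z$ is the Cauchy transform of a finite measure. So $(T\phi)U_x$ is of bounded type in the upper half-plane, and
\begin{equation}\label{types}
\tau\big((T\phi)U_x\big)\le0,\qquad\phi\in\mathcal A,\ x\in\R .
\end{equation}

If $x\ne0$ is not an atom of $\nu$, then $\lambda_x(\{x\})\ne0$. Hence $U_x$ does not vanish identically in the upper half-plane. It follows that every $T\phi$ is of bounded type there, and that
\[
\sigma:=\sup\{\tau(T\phi):\phi\in\mathcal A\text{ real}\}\le-\tau(U_x)<\infty .
\]
For real $\phi$, the function $T\phi$ is real on $\R$, and it is bounded there by \eqref{BV}. So \eqref{PL} and reflection give
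\[
|T\phi(z)|\le\sup_\R|T\phi|\cdot e^{\sigma|\Im z|},\qquad z\in\C .
\]
By Step~3 and Liouville's theorem, $\sigma>0$. We conclude that $T$ maps $\mathcal A$ into $B_\sigma$.

\medskip\noindent\emph{Step 5: $T$ reproduces band-limited functions that vanish at $0$.}
By \eqref{types} and the definition of $\sigma$, we have $\tau(U_x)\le-\sigma$ for \emph{every} real $x$. By \eqref{Ux}, the function $U_x(z)/(z+i)^2$ is bounded for $\Im z\ge1$. Applying \eqref{PL} in this half-plane and reflecting, we get
\begin{equation}\label{decay}
|U_x(z)|\le C_x(1+|z|)^2e^{-\sigma|\Im z|},\qquad|\Im z|\ge1 .
\end{equation}

Let $\phi\in\Sch$ satisfy $\phi(0)=0$ and $\supp\wh\phi\subset(-\sigma,\sigma)$. Then $\psi(z):=\phi(z)/z$ is entire, and
\[
|\psi(z)|\le C(1+|z|)^{-4}e^{\sigma'|\Im z|}\qquad\text{for some }\sigma'<\sigma .
\]
By \eqref{Ux}, Fubini's theorem and the residue theorem, for every $Y\ge1$,
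\[
\phi(x)-T\phi(x)=\int\psi\,d\lambda_x=\frac1{2\pi i}\Big(\int_{\R+iY}-\int_{\R-iY}\Big)\psi(z)U_x(z)\,dz .
\]
By \eqref{decay}, the right side tends to $0$ as $Y\to\infty$. Hence $T\phi=\phi$ on $\R$.

\medskip\noindent\emph{Step 6: conclusion.}
Fix $\eta\in\Sch$ with $\eta(0)=1$ and $\supp\wh\eta\subset(-\sigma,\sigma)$. For $\phi\in\Sch$ we have $\phi-\phi(0)\eta\in\mathcal A$, so we may define
\[
\wt T\phi:=\phi(0)\eta+T(\phi-\phi(0)\eta).
\]
By Step~4, $\wt T$ maps $\Sch$ into $B_\sigma$. It satisfies \eqref{Tcond} by Step~5, \eqref{BV} and the inequality $|\phi(0)|\le\|\phi'\|_1$. On $C_c^\infty((0,\infty))$ it agrees with $T$. So \eqref{BV} and Corollary~\ref{cor:avg} give $M\ge\gamma$. This contradicts $M<\gamma$ and proves (i).
\end{proof}

\section{Gibbs Phenomenon for Singular and Discrete Measures}\label{sec:singular}

In the definition of the Gibbs ratio, $x$ ranges over a full real neighborhood of $\xi$. In the situation of Theorem~\ref{thm:profile}(i), the same overshoot is attained along points of $\supp\mu$, because the rescaled measures converge to Lebesgue measure. For a singular measure this can fail completely, as the next result shows. Orthogonal polynomials with bounded Lebesgue constants on a thin countable set were found by Obermaier \cite{Ober}.

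\begin{prop}\label{prop:haar}
There is a compactly supported probability measure $\mu$ without atoms such that
\begin{equation}\label{leb}
\max_{x\in\supp\mu}\int|K_n(x,y)|\,d\mu(y)\le1+\frac1{n+1},\qquad n\ge0 .
\end{equation}
In particular, $|S_n[\sgn(\cdot-\xi)]|\le1+\frac1{n+1}$ on $\supp\mu$ for every $\xi$.
\end{prop}

\begin{proof}
We construct probability measures $\mu_n$ with $n+1$ atoms, starting from a unit mass at $0$. For $\mu_n$, the projection onto $\PL_n$ is Lagrange interpolation at the atoms. So the left side of \eqref{leb} equals $1$ for this measure and this $n$.

The kernel $K_n$ depends continuously on the moments of order at most $2n$. Hence there is $\eps_n>0$ such that \eqref{leb} holds, for this $n$, for every measure obtained from $\mu_n$ by moving mass through distances at most $\eps_n$. We choose $\eps_n$ smaller than a quarter of the distance between any two atoms of $\mu_n$, and with $\eps_n\le\eps_{n-1}/2$ if $n\ge1$. To obtain $\mu_{n+1}$, replace a heaviest atom $x$ of $\mu_n$ by two atoms of half its mass at $x\pm\eps_n/2$.

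After stage $n$, mass moves through a total distance at most $\eps_n$. So the measures $\mu_n$ converge weakly to a measure $\mu$ that satisfies \eqref{leb} for all $n$. An atom of $\mu$ can be no heavier than the heaviest atom of $\mu_n$, whose mass tends to $0$.
\end{proof}

For this measure, the overshoot guaranteed by Theorem~\ref{thm:main} takes place in the gaps of the support.

We finish with the Krawtchouk polynomials. Let $N\ge4$ be even, and let $\mathcal F_N$ be the full expansion of $\sgn$ in the orthogonal polynomials of the binomial distribution on $\{-N/2,\ldots,N/2\}$. Thus $\mathcal F_N\in\PL_N$ interpolates $\sgn$ at these $N+1$ points, with $\sgn0=0$. Let $\theta_N$ be its smallest positive critical point. Cullinan and Young \cite{CY} computed values of $\mathcal F_N(\theta_N)$, such as $1.066277$ for $N=600$, and left open the proof of convergence and the value of the limit. Theorem~\ref{thm:main} does not apply here, since the measure varies with $N$ and the jump is at an atom.

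\begin{prop}\label{prop:kraw}
The limit $\gamma_*:=\lim_{N\to\infty}\mathcal F_N(\theta_N)$ exists, and
\[
\gamma_*=1+\max_{1\le x\le2}\ \frac{2|\sin\pi x|}{\pi}\int_0^\infty\frac{t\,dt}{(x^2+t^2)\sinh\pi t}.
\]
In particular, $1<\gamma_*\le1+\frac1{2\pi}<\gamma$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:interp} with $s=0$ to $\ell_N(x):=\prod_{k=1}^{N/2}(1-x^2/k^2)$. The resulting polynomial is odd, has degree less than $N$, and agrees with $\sgn$ at the zeros of $\ell_N$. So it equals $\mathcal F_N$, and
\begin{equation}\label{kraw}
\mathcal F_N(x)=1-\frac2\pi\,\ell_N(x)\int_0^\infty\frac{x\,dt}{(x^2+t^2)\,\ell_N(it)},\qquad x>0 .
\end{equation}
By Rolle's theorem, $\mathcal F_N'$ has a zero in each of the intervals $\pm(k,k+1)$, $1\le k<N/2$. Since $\deg\mathcal F_N'\le N-2$, it has no other zeros. Thus $\theta_N$ is the only critical point in $(1,2)$. As $\ell_N<0$ on this interval, $\mathcal F_N(\theta_N)=\max_{[1,2]}\mathcal F_N$.

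Now $\ell_N(x)\to\sin(\pi x)/(\pi x)$ uniformly on $[1,2]$, and $\ell_N(it)$ increases to $\sinh(\pi t)/(\pi t)$, with $\ell_N(it)\ge1+t^2$. By dominated convergence, \eqref{kraw} converges uniformly on $[1,2]$. This gives the formula for $\gamma_*$. The bounds follow from $\int_0^\infty t\,dt/\sinh\pi t=\frac14$.
\end{proof}

\end{document}
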